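# A Short Proof of the Hardness of Manipulating Elections with Few Candidates

Claude

*Autonomous unpublished manuscript*

**Abstract**

When agents vote on a joint decision, a coalition may be able to elect its favorite by voting insincerely. Conitzer and Sandholm showed that, with weighted voters, deciding whether it can is $\mathcal{NP}$-complete even for very few candidates: three for Borda and STV, four for Copeland and Maximin, and seven for the Randomized Cup. For a Cup with a known schedule, the problem is easy. We give a short, self-contained proof of these results, based on the fact that every ranking opposes some arc of every cycle. Spreading this opposition evenly over the arcs is a partition problem, and each hard protocol can force a coalition to solve it. The matches of a fixed Cup, in contrast, form a tree, so one ranking can support them all.

## 1. Introduction

Voting lets agents with conflicting preferences settle on one *candidate*. It also invites *manipulation*: agents may obtain a better outcome by misreporting their preferences. One defense is to choose a protocol in which useful misreports are hard to compute (Bartholdi, Tovey, & Trick 1989).

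Conitzer and Sandholm (2002) showed that this defense does not require many candidates. Their main result concerns a coalition of weighted voters that wants a given candidate to win. *The coalition's problem is $\mathcal{NP}$-complete for Borda and STV with 3 candidates, for Copeland and Maximin with 4, and for the Randomized Cup with 7. For the regular Cup it is in $\mathcal{P}$.* These numbers of candidates are optimal unless $\mathcal{P}=\mathcal{NP}$ (Conitzer, Lang, & Sandholm 2003), and the Borda case extends to a dichotomy for all scoring protocols (Hemaspaandra & Hemaspaandra 2005).

The original proof consists of five separate reductions from PARTITION, two of which carry most of the difficulty. For Maximin, it uses an asymmetric election and a sequence of exchanges that bring the coalition's votes into one of two forms. For the Randomized Cup, it is a sketch that omits both the votes and the case analysis of schedules.

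In this paper we argue about partitions only once, in a lemma on cycles. The simplifying step is to *add one voter to the coalition*, so that a split into halves becomes a split into thirds. The two difficult reductions then become symmetric under rotation of three candidates, and a pigeonhole argument replaces the exchanges among those candidates. Maximin comes down to one inequality, and the Randomized Cup to two forms of schedule. For Copeland, two fixed votes and a count of victories suffice. The Borda and STV proofs were short already, and we merely derive them from the same lemma.

Several ingredients come from earlier work. The Borda election (up to its weights), the pattern of pairwise results for the Randomized Cup, and the recursion for the regular Cup are those of Conitzer and Sandholm (2002). The STV election is essentially the one used for destructive manipulation by Conitzer, Lang, and Sandholm (2003) and for elicitation by Walsh (2008). Walsh also uses transitivity on three candidates to force a partition, for Cups with partly fixed votes. A different two-vote Copeland reduction, for ties broken in the coalition's favor, appears in (Narodytska & Walsh 2014). We prescribe pairwise margins by the method of McGarvey (1953).[1]

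---

[1] The journal article (Conitzer, Sandholm, & Lang 2007) develops the 2002 and 2003 papers. Our comparison is with the proofs in those two papers. We have not been able to check the journal's treatment of the Randomized Cup, so we claim no priority for the count in Lemma 2.

## 2. Review of the protocols

A vote is a total order on the $m$ candidates, written from best to worst. A vote of weight $k$ counts as $k$ votes, and weights are given in binary. The *margin* of $x$ over $y$ is the weight ranking $x$ above $y$ minus the weight ranking $y$ above $x$. Candidate $x$ *defeats* $y$ if this margin is positive, and *ties* $y$ if it is zero. In the first three protocols below, the highest score wins.

- *Borda.* Each vote awards $m-i$ points to its $i$th candidate.
- *Copeland.* A candidate's score is its number of pairwise victories minus its number of pairwise losses.
- *Maximin.* The score of $x$ is the minimum, over $y\ne x$, of the weight ranking $x$ above $y$.
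- *Single Transferable Vote (STV).* The candidate with the least first-place weight is deleted from all votes, and this is repeated until one is left.
- *Cup.* A *schedule* places the candidates on the leaves of a balanced binary tree. Each inner node is a match between the winners at its children, decided by their pairwise election.
- *Randomized Cup.* The schedule is drawn uniformly at random after the voting.

As in (Conitzer & Sandholm 2002), ties are broken against the coalition, so its candidate must win however they are resolved.[2]

---

[2] Among our reductions, only the one for Copeland depends on this convention. When ties favor the coalition, Copeland is hard already with 3 candidates (Faliszewski, Hemaspaandra, & Schnoor 2008).

## 3. Complexity of manipulation by a weighted coalition

In this section we prove the lemma behind all the reductions and apply it to four of the protocols. The only outside result we use is that the following problem is $\mathcal{NP}$-complete (Karp 1972).

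**Definition 1** PARTITION. *Given positive integers $k_1,\dots,k_t$ with sum $2K$, where $K$ is a positive integer, decide whether some of them sum to $K$.*

Fix an instance for the rest of the paper. Let $T_2$ be a coalition with weights $k_1,\dots,k_t$, and let $T_3$ be the same coalition with an extra voter of weight $K$. Thus $T_\ell$ has total weight $\ell K$. Once a coalition has voted, we write $N(x,y)$ for the weight of *its* votes that rank $x$ above $y$.

**Definition 2** *A vote* opposes *the arc $x\to y$ if it ranks $y$ above $x$. A coalition* balances *a directed cycle of candidates if each arc is opposed by weight at most $K$, that is, if $N(y,x)\le K$ for every arc $x\to y$.*

**Lemma 1** *Let $\ell\in\{2,3\}$. The coalition $T_\ell$ can balance a given cycle $x_1\to\dots\to x_\ell\to x_1$ if and only if there is a partition.*

**Proof**: A partition splits $T_\ell$ into $\ell$ groups of weight $K$. Give each group a different rotation of $(x_1,\dots,x_\ell)$, with the other candidates placed anywhere. Each arc is then opposed by exactly one group.

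Conversely, suppose the cycle is balanced. A total order has no cycle, so we can assign each vote to an arc that it opposes. This splits weight $\ell K$ into $\ell$ groups of weight at most $K$, so every group weighs exactly $K$. A group without the extra voter gives a partition. ∎

### 3.1. Making a candidate win

**Definition 3** CONSTRUCTIVE-COALITIONAL-WEIGHTED-MANIPULATION (CCWM). *Given weighted votes $S$, the weights of a coalition $T$, and a candidate $p$, decide whether $T$ can vote so that $p$ wins.*

With a constant number of candidates, the coalition's votes can be checked in polynomial time under every resolution of ties. So the problem is in $\mathcal{NP}$, and only hardness needs proof.

Throughout, $\varepsilon=1/4$. Multiplying all weights by 4 makes them integers without affecting any outcome. Every $S$ below has a constant number of votes, so the reductions take polynomial time.

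In Borda and Maximin, moving $p$ to the top of a vote neither lowers its score nor raises any other score. For these two protocols we may therefore assume that the coalition ranks $p$ first.

**Theorem 1** *CCWM is $\mathcal{NP}$-complete for Borda with 3 candidates.*

**Proof**: Take $T_2$, and let $S$ consist of $(a,b,p)$ and $(b,a,p)$, each of weight $K-\varepsilon$. Then $p$ scores $4K$, while $a$ scores $3K-3\varepsilon+N(a,b)$. So $p$ is ahead of $a$ exactly when $N(a,b)\le K$, and symmetrically for $b$. Thus $p$ wins exactly when $a\to b\to a$ is balanced, and Lemma 1 applies. ∎

**Theorem 2** *CCWM is $\mathcal{NP}$-complete for Copeland with 4 candidates.*

**Proof**: Take $T_2$, and let $S$ consist of $(a,b,c,p)$ and $(c,p,b,a)$, each of weight $2K$. Then $c$ always defeats $p$, and $S$ cancels on every other pair. If the coalition balances $a\to b\to a$, ranking $p$ first and $c$ last, then $p,a,b,c$ score $1,0,0,-1$, and $p$ wins.

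Conversely, if $p$ wins, some pair is tied. Otherwise $p$ would have at most two of the six victories, and one of its three rivals would have at least two. The tied pair is a balanced 2-cycle, and Lemma 1 applies. ∎

**Theorem 3** *CCWM is $\mathcal{NP}$-complete for Maximin with 4 candidates.*

**Proof**: Take $T_3$, and let $S$ consist of $(a,b,c,p)$, $(b,c,a,p)$ and $(c,a,b,p)$, each of weight $2K-\varepsilon$. Then $p$ scores $3K$. Let $x\to y$ be an arc of $a\to b\to c\to a$. One vote of $S$ ranks $y$ above $x$. Against any other opponent, $y$ has at least two votes of $S$, which together weigh more than $3K$. So $p$ is ahead of $y$ exactly when
$$2K-\varepsilon+N(y,x)<3K,$$
that is, when $N(y,x)\le K$. Thus $p$ wins exactly when the cycle is balanced, and Lemma 1 applies. ∎

**Theorem 4** *CCWM is $\mathcal{NP}$-complete for STV with 3 candidates.*

**Proof**: Take $T_2$. Let $S$ consist of $(b,p,a)$ with weight $4K-\varepsilon$, and the two opposite votes $(a,b,p)$ and $(p,b,a)$, each of weight $3K$. In any pairwise election the opposite votes cancel and the first vote outweighs the coalition. Hence $b$ wins if it survives the first round, and $p$ wins otherwise.

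Now $b$ drops out first exactly when $a$ and $p$ each get first-place weight $K$ from the coalition. Such votes balance $a\to p\to a$. Conversely, votes that balance this cycle have that effect once $b$ is placed last. Lemma 1 applies. ∎

### 3.2. Making a candidate lose

In the destructive problem (DCWM), the coalition wants a given candidate not to win. The known hardness results for STV (Conitzer & Sandholm 2002; Conitzer, Lang, & Sandholm 2003) need no further reduction.

**Corollary 1** *DCWM is $\mathcal{NP}$-complete for STV with 3 candidates, and with 4.*

**Proof**: In the election of Theorem 4, $b$ loses exactly when $p$ wins. A fourth candidate ranked last throughout $S$ has first-place weight at most $2K<3K$. It drops out at once, leaving the same election. ∎

## 4. Effect of randomizing the schedule

In this section we turn to the Cup. When the schedule is known, the coalition never needs to support a cycle.

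**Theorem 5** *For the Cup with a given schedule, CCWM is in $\mathcal{P}$ for any number of candidates.*

**Proof**: We may assume that some member of the coalition has positive weight.[3] Say that $x$ *can defeat* $y$ if it does so when the whole coalition ranks $x$ above $y$. Call a way of filling in the match winners *feasible* if each winner can defeat its opponent. We claim that $p$ can be made to win exactly when some feasible filling has $p$ at the root.

Given such a filling, let the whole coalition rank the candidates by how close to the root they advance. Each winner is then ranked above its opponent, so the filling is realized. Conversely, take a successful manipulation, and resolve each tied match in favor of the candidate that a fixed member of positive weight ranks lower. That candidate can defeat its opponent, so the resulting filling is feasible, and it has $p$ at the root.

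It remains to compute, from the leaves up, the candidates that can feasibly reach each node. A candidate reaches an inner node exactly when it reaches one child and can defeat some candidate that reaches the other. Each pair is compared at only one node, so this takes polynomial time. ∎

---

[3] Otherwise there is nothing to choose. The recursion in the proof, run with "defeats or ties", then finds all candidates that win under some resolution of ties, and we check that $p$ is the only one.

When the schedule is random, different schedules can reward different arcs of a cycle.

**Definition 4** UNCERTAIN-INSTANTIATION-CCWM (UICCWM). *Given a CCWM instance for a randomized protocol and a rational $r\in[0,1]$, decide whether $T$ can vote so that $p$ wins with probability greater than $r$.*

With seven candidates, one gets a bye to the semifinals and the other six play a first round. We identify schedules that differ only by swapping the two sides of matches. This leaves $7!/2^4=315$ equally likely schedules.

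Our candidates are $p$, three *allies* $a,b,c$, and three *threats* $a',b',c'$. We fix every pairwise result except those among the allies:

- $p$ defeats the allies and loses to the threats;
- each ally $x$ defeats $x'$ and loses to the other two threats;
- $a'$ defeats $b'$, $b'$ defeats $c'$, and $c'$ defeats $a'$.

**Lemma 2** *Suppose no two allies tie, and let $j$ be the number of arcs $x\to y$ of $a\to b\to c\to a$ for which $x$ defeats $y$. Then $p$ wins under exactly $q+j$ schedules, where $q$ is an absolute constant.*

**Proof**: A schedule in which no two allies meet consults only the fixed results. Such schedules therefore contribute a constant.

Suppose that two allies meet and $p$ wins. The loser $y$ of that match never meets $p$, and $p$ defeats only allies. So $p$ has the bye and meets the other two allies, say $z$ in the semifinal and $x$ in the final. The two earlier victims of $x$ can only be $x'$ and $y$, and then the victim of $z$ can only be $z'$. Thus one half of the schedule is $[p,[z,z']]$, and the other is
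$$[[x,x'],[y,y']]\qquad\text{or}\qquad[[x,y],[x',y']].$$

Each pair of allies gives one schedule of each form. In both forms $x$ meets $y$, and $p$ reaches the final. In the first form the other finalist is an ally, so $p$ always wins. In the second, name the pair so that $x\to y$ is an arc. Then $x'$ defeats $y'$ and meets the winner of $[x,y]$. If that is $x$, then $x$ advances and loses to $p$. If it is $y$, then $x'$ advances and defeats $p$. So the first form contributes 3 and the second contributes $j$. ∎

**Theorem 6** *UICCWM is $\mathcal{NP}$-complete for the Randomized Cup with 7 candidates.*

**Proof**: The number of schedules is constant, so the problem is in $\mathcal{NP}$. For hardness, take $T_3$. We can prescribe the margins in $S$ one pair at a time: if $R$ is an order of the candidates other than $u$ and $v$, and $\bar R$ is its reverse, then the votes $(u,v,R)$ and $(\bar R,u,v)$, each of weight $\mu/2$, add $\mu$ to the margin of $u$ over $v$ and cancel on every other pair.

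Give each fixed result a margin of $4K$, which the coalition cannot overturn. For each arc $x\to y$ of $a\to b\to c\to a$, give $y$ a margin of $K-2\varepsilon$ over $x$. After the coalition votes, the margin of $x$ over $y$ is
$$3K-2N(y,x)-(K-2\varepsilon)=2\bigl(K-N(y,x)+\varepsilon\bigr).$$
This is never zero, and it is positive exactly when $N(y,x)\le K$.

Set $r=(q+2)/315$. By Lemma 2, $p$ wins with probability greater than $r$ exactly when $j=3$, that is, when the cycle is balanced. Lemma 1 applies. ∎

## 5. Conclusions and future research

We proved Conitzer and Sandholm's classification of constructive weighted manipulation, with the original numbers of candidates, using a single partition argument. Borda, Copeland and STV can force a coalition to balance a cycle of length two. Maximin and the Randomized Cup can force it to balance a cycle of length three. A Cup with a known schedule asks only for a tree of victories, which one common vote can deliver.

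Lemma 1 holds with the same proof for a cycle of any length $\ell\ge2$, using $\ell-2$ extra voters of weight $K$. It would be interesting to know whether some natural protocol requires a longer cycle. A broader question is whether the ability to force a balanced cycle characterizes hardness within a large class of protocols.

## References

Bartholdi, J. J., III; Tovey, C. A.; and Trick, M. A. 1989. The computational difficulty of manipulating an election. *Social Choice and Welfare* 6(3):227–241.

Conitzer, V., and Sandholm, T. 2002. Complexity of manipulating elections with few candidates. In *AAAI*. arXiv:cs/0205076.

Conitzer, V.; Lang, J.; and Sandholm, T. 2003. How many candidates are needed to make elections hard to manipulate? In *TARK*. arXiv:cs/0307003.

Conitzer, V.; Sandholm, T.; and Lang, J. 2007. When are elections with few candidates hard to manipulate? *Journal of the ACM* 54(3).

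Faliszewski, P.; Hemaspaandra, E.; and Schnoor, H. 2008. Copeland voting: Ties matter. In *AAMAS*.

Hemaspaandra, E., and Hemaspaandra, L. A. 2005. Dichotomy for voting systems. arXiv:cs/0504075.

Karp, R. M. 1972. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 85–103. Plenum Press.

McGarvey, D. C. 1953. A theorem on the construction of voting paradoxes. *Econometrica* 21(4):608–610.

Narodytska, N., and Walsh, T. 2014. The computational impact of partial votes on strategic voting. In *ECAI*. arXiv:1405.7714.

Walsh, T. 2008. Complexity of terminating preference elicitation. In *AAMAS*. arXiv:0903.1137.
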